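\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}

\title[A short proof of the coexistence theorem]{A short proof of the
coexistence of divergence and convergence for Fourier--Haar series of
non-negative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirayama and Karagulyan characterized the pairs of sets $\cN,\cM\subset\N$
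for which some non-negative $f\in L^1([0,1)^2)$ has rectangular
Fourier--Haar sums that converge to $f$ almost everywhere along $\cN$ and
diverge unboundedly almost everywhere along $\cM$. We give a short,
self-contained proof of their theorem. The function is an explicit series.
Each term is a multiple of the indicator of a set on which certain binary
digits of $x$ agree with certain binary digits of $y$, and all dyadic
averages of such a term are given by one exact formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $\{h_n\}_{n\in\N}$ be the Haar system on $[0,1)$, recalled in
Appendix~\ref{app}, and put $H_{i,j}(x,y)=h_i(x)h_j(y)$. The rectangular
partial sums of the Fourier--Haar series of $f\in L^1([0,1)^2)$ are
\[
S_{n,m}f=\sum_{i=1}^{n}\sum_{j=1}^{m}\langle f,H_{i,j}\rangle H_{i,j}.
\]
They converge almost everywhere when $f\in L\log^+L$, by the theorem of
Jessen, Marcinkiewicz and Zygmund \cite{JMZ}, and they may diverge almost
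everywhere when $f$ is merely integrable, as follows from the work of Saks
\cite{Saks}. One can ask for both types of behavior from a single function.

\begin{question*}
For which infinite sets $\cN,\cM\subset\N$ is there an integrable $f\ge0$
whose sums $S_{n,m}f$, almost everywhere, tend to $f$ along $\cN$ and
diverge unboundedly along $\cM$?
\end{question*}

Each $n\ge2$ has a unique representation $n=2^k+i$ with $k\ge0$ and
$1\le i\le 2^k$. We call $\ell(n)=k$ the \emph{level} of $n$, and we set
\begin{equation}\label{def:CD}
C=\{\ell(n)\colon n\in\cN,\ n\ge2\},\qquad
D=\{\ell(n)\colon n\in\cM,\ n\ge2\}.
\end{equation}
Hirayama and Karagulyan answered the question as follows.

\begin{theorem}[{\cite[Theorem 1.1]{HK}}]\label{thm:haar}
Let $\cN,\cM\subset\N$ be infinite, with sets of levels $C,D$ as in
\eqref{def:CD}. The condition
\begin{equation}\label{cond:dst}
\sup_{d\in D}\dist(d,C)=\infty
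\end{equation}
is necessary and sufficient for the existence of a non-negative
$f\in L^1([0,1)^2)$ that satisfies
\[
\lim_{\substack{n,m\to\infty\\ n,m\in\cN}}S_{n,m}f(z)=f(z)
\quad\text{and}\quad
\limsup_{\substack{n,m\to\infty\\ n,m\in\cM}}|S_{n,m}f(z)|=\infty
\]
at almost every $z\in[0,1)^2$.
\end{theorem}

The result has a counterpart for differentiation of integrals. Given an
infinite set $C\subset\N$, let $\cF_C$ be the basis of dyadic rectangles
in $[0,1)^2$ whose sides have lengths $2^{-p}$ and $2^{-q}$ with
$p,q\in C$, and let
\[
\delta_{\cF_C}(z,f)=\limsup_{\substack{\diam R\to0\\ z\in R\in\cF_C}}
\left|\frac1{|R|}\int_R f\,dxdy-f(z)\right|.
\]

\begin{theorem}[{\cite[Theorem 1.2]{HK}}]\label{thm:diff}
For infinite sets $C,D\subset\N$, condition \eqref{cond:dst} is necessary
and sufficient for the existence of a non-negative $f\in L^1([0,1)^2)$
with $\delta_{\cF_C}(z,f)=0$ and $\delta_{\cF_D}(z,f)=\infty$ at almost
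every $z\in[0,1)^2$.
\end{theorem}

Several results precede these theorems. In \cite{Stokolos}, Stokolos showed
that thinning out the admissible side lengths does not improve the weak
type behavior of the strong maximal function. In \cite{KKS},
G.~Karagulyan, D.~Karagulyan and Safaryan determined when $\cF_C$
differentiates the same functions as the full dyadic basis. In \cite{HK21},
Hirayama and Karagulyan treated arbitrary translates of rectangles with
prescribed side lengths. The examples in the last two papers change sign.

The non-negative example of \cite{HK} is obtained from van der Corput
tilings of the square. Tiles of different shapes are paired, the pairs are
joined into chains, and masses are placed where the chains intersect. The
averages are then estimated case by case, and the construction is repeated
at smaller scales to exhaust the square. Our purpose is to prove both
theorems without any of these steps. We use no result of \cite{HK}, and no
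maximal inequality or differentiation theorem.

Here is the idea. Averaging over a dyadic rectangle with sides
$2^{-p},2^{-q}$ fixes the first $p$ binary digits of $x$ and the first $q$
digits of $y$, and leaves the others random. Such an average detects an
equation $x_u=y_v$ between two digits only if $u\le p$ and $v\le q$. Take
$a_1<\dots<a_N$ and $b_1>\dots>b_N$ in $D$, all far from $C$. For each $k$,
require the block of $2r$ digits of $x$ around position $a_k$ to equal the
block of $2r$ digits of $y$ around position $b_k$, and let $g$ be the
normalized indicator of the resulting set. The scale $(a_k,b_k)$ detects
half of the $k$th block and nothing else, so the average of $g$ equals
$2^r$ on a set of measure $2^{-r}$. These $N$ sets are independent. A scale
from $C\times C$ detects only whole blocks, so the average of $g$ can
exceed $1$ only on $N$ sets of measure $4^{-r}$. If $2^r\ll N\ll4^r$, the
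sets of the first kind nearly fill the square, and those of the second kind
are negligible.

Some ingredients are borrowed. Opposing an increasing sequence of scales to
a decreasing one goes back to Bohr's construction, used in \cite{Saks}, and
its use for sparse scales to \cite{Stokolos}. The idea of spreading the
mass like a van der Corput set is due to \cite{HK}. That set is given by
the equations $x_u=y_{n+1-u}$, and it is known to correspond to the support
of a Riesz product; see Bilyk and Feldheim \cite{BF} and the references
there. Our $g$ is a Riesz product of this type, in which the order of the
blocks is reversed while the order within each block is kept. We also
follow \cite{HK} in summing the building blocks with the Borel--Cantelli
lemma, in passing from Theorem~\ref{thm:diff} to Theorem~\ref{thm:haar},
and in proving necessity by covering a rectangle with comparable ones. What
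is new is the building block and its exact analysis in
Section~\ref{sec:main}.

\subsection{Notations}

We write $\N=\{1,2,\dots\}$, $|\cdot|$ for Lebesgue measure and $\#$ for
cardinality. Dyadic intervals are closed on the left and open on the right.
For $z=(x,y)\in[0,1)^2$, let $x_1,x_2,\dots$ and $y_1,y_2,\dots$ be the
binary digits of $x$ and $y$, with terminating expansions for dyadic
rationals. Under Lebesgue measure these digits are independent fair bits.
For integers $p,q\ge0$, let $\Delta_{p,q}(z)$ be the dyadic rectangle of
width $2^{-p}$ and height $2^{-q}$ containing $z$, and put
\[
\E_{p,q}f(z)=\frac1{|\Delta_{p,q}(z)|}\int_{\Delta_{p,q}(z)}f\,dxdy.
\]

\section{Auxiliary constructions: matching digits and enlarging rectangles}

\subsection{Matching digits}

Call a finite set $P\subset\N^2$ a \emph{matching} if distinct elements of
$P$ differ in both coordinates. For a matching $P$ define
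\[
g_P(z)=\prod_{(u,v)\in P}2\cdot\mathbf{1}_{\{x_u=y_v\}},
\qquad g_\emptyset=1.
\]
Thus $g_P$ equals $2^{\#P}$ on a set of measure $2^{-\#P}$ and vanishes
elsewhere. We say that a pair $(u,v)$ is \emph{visible at $(p,q)$} if
$u\le p$ and $v\le q$.

\begin{lemma}\label{lem:visible}
We have $\E_{p,q}\,g_P=g_{P'}$, where $P'$ is the set of pairs in $P$ that
are visible at $(p,q)$.
\end{lemma}

\begin{proof}
On $\Delta_{p,q}(z)$ the digits $x_1,\dots,x_p,y_1,\dots,y_q$ are fixed,
and the remaining ones are independent fair bits. Different factors of
$g_P$ involve different digits, so the mean of the product is the product
of the means. A factor coming from a visible pair is constant on
$\Delta_{p,q}(z)$. Any other factor involves a free digit, and so has
mean~$1$.
\end{proof}

\subsection{Enlarging rectangles}

The next lemma is needed only for necessity. Fix $L\in\N$. For a dyadic
interval $I$, let $\widehat I\subset\mathbb{R}$ be the dyadic interval of
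length $2^L|I|$ that contains $I$. For a dyadic rectangle $Q=I\times J$,
let $\widehat Q=\widehat I\times\widehat J$.

\begin{lemma}\label{lem:enlarge}
Every family $\cQ$ of dyadic rectangles in $[0,1)^2$ satisfies
\[
\Big|\bigcup_{Q\in\cQ}\widehat Q\Big|\le4^L\Big|\bigcup_{Q\in\cQ}Q\Big|.
\]
\end{lemma}

\begin{proof}
In a family of dyadic subintervals of $[0,1)$, every member lies in a
maximal one, and the maximal ones are disjoint. Since $I\subset I'$ implies
$\widehat I\subset\widehat{I'}$, summing over the maximal members gives
$|\bigcup\widehat I|\le2^L|\bigcup I|$. We apply this on each vertical line
and then on each horizontal line. By Fubini's theorem,
\[
\Big|\bigcup\widehat I\times\widehat J\Big|
\le2^L\Big|\bigcup\widehat I\times J\Big|
\le4^L\Big|\bigcup I\times J\Big|. \qedhere
\]
\end{proof}

\section{Main Proposition}\label{sec:main}

\begin{proposition}\label{prop:main}
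Let $C,D\subset\N$ be infinite sets satisfying \eqref{cond:dst}, and let
$r\in\N$. There are a function $g\ge0$ with $\|g\|_1=1$, depending on
finitely many digits, and sets $A,B\subset[0,1)^2$ with
\[
|A|\ge1-e^{-r},\qquad |B|\le r2^{-r},
\]
that have the following properties.
\begin{enumerate}
\item[1)] If $z\in A$, then $\E_{p,q}\,g(z)=2^r$ for some $p,q\in D$ with
$p,q\ge r$.
\item[2)] If $z\notin B$, then $\E_{p,q}\,g(z)\le1$ for all $p,q\in C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N=r2^r$. By \eqref{cond:dst}, infinitely many elements of $D$ are at
distance at least $r$ from $C$. Among them choose $a_1,\dots,a_N$ with
$a_1\ge r$ and $a_{k+1}\ge a_k+2r$, and put $b_k=a_{N+1-k}$. Define the
$k$th block and its lower half by
\begin{align*}
P_k&=\{(a_k+i,b_k+i)\colon -r<i\le r\},\\
P_k^-&=\{(a_k+i,b_k+i)\colon -r<i\le 0\}.
\end{align*}
The intervals $(a_k-r,a_k+r]$ are disjoint, so $P=P_1\cup\dots\cup P_N$ is
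a matching. Set
\[
g=g_P,\qquad
A=\bigcup_{k=1}^N\{g_{P_k^-}\ne0\},\qquad
B=\bigcup_{k=1}^N\{g_{P_k}\ne0\}.
\]
The $N$ sets that form $A$ have measure $2^{-r}$, and they are independent
because they involve different digits. The $N$ sets that form $B$ have
measure $4^{-r}$. Hence
\[
1-|A|=(1-2^{-r})^N\le e^{-r},\qquad |B|\le N4^{-r}=r2^{-r}.
\]

To prove 1), we find the pairs visible at $(a_k,b_k)$. For $j>k$, all first
coordinates in $P_j$ exceed $a_k$. For $j<k$, all second coordinates in
$P_j$ exceed $b_k$. So the visible pairs are exactly those of $P_k^-$, and
Lemma~\ref{lem:visible} gives $\E_{a_k,b_k}\,g=g_{P_k^-}$. At each point of
$A$, one of these functions equals $2^r$.

To prove 2), let $p,q\in C$, so that $|p-a_k|\ge r$ and $|q-b_k|\ge r$ for
every $k$. If $p\ge a_k+r$ and $q\ge b_k+r$, then all of $P_k$ is visible
at $(p,q)$. Otherwise $p\le a_k-r$ or $q\le b_k-r$, and none of $P_k$ is
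visible. By Lemma~\ref{lem:visible}, $\E_{p,q}\,g$ is therefore the product
of some of the functions $g_{P_k}$. All of them vanish outside $B$. So
outside $B$ the product equals $0$, unless it is empty, in which case it
equals $1$.
\end{proof}

\section{Proof of Theorem \ref{thm:diff}}\label{sec:diff}

\begin{proof}
Suppose that \eqref{cond:dst} holds. For each $r\in\N$, take $g_r,A_r,B_r$
from Proposition~\ref{prop:main}, and define
\begin{equation}\label{def:f}
f=\sum_{r=1}^\infty r2^{-r}g_r.
\end{equation}
Then $f\ge0$ and $\|f\|_1=2$. By monotone convergence,
\begin{equation}\label{eq:series}
\E_{p,q}f(z)=\sum_{r=1}^\infty r2^{-r}\,\E_{p,q}\,g_r(z).
\end{equation}
By the Borel--Cantelli lemma, for almost every $z$ we have $f(z)<\infty$
and $z\in A_r\setminus B_r$ for all $r$ beyond some $r_0(z)$. Fix such
a~$z$.

For each $r>r_0(z)$, property 1) provides $p,q\in D$ with $p,q\ge r$ for
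which the $r$th term of \eqref{eq:series} equals $r$. All terms are
non-negative, so $\E_{p,q}f(z)\ge r$. Thus $\delta_{\cF_D}(z,f)=\infty$.

Now let $p,q\to\infty$ in $C$. Since $g_r$ depends on finitely many digits,
the $r$th term of \eqref{eq:series} eventually equals $r2^{-r}g_r(z)$. For
$r>r_0(z)$ this term never exceeds $r2^{-r}$, by property 2). Dominated
convergence for series gives $\E_{p,q}f(z)\to f(z)$, that is,
$\delta_{\cF_C}(z,f)=0$.

Necessity is a special case of the necessity in Theorem~\ref{thm:haar},
which is proved below without using the present theorem. Indeed,
$S_{2^p,2^q}=\E_{p,q}$ by Proposition~\ref{prop:haar}, and the index sets
$\{2^p\colon p\in C\}$ and $\{2^p\colon p\in D\}$ have sets of levels $C-1$
and $D-1$.
\end{proof}

\begin{remark}
The function \eqref{def:f} belongs to $L(\log^+L)^\alpha$ for every
$0<\alpha<1$. To see this, note that $g_r\le2^{2r^22^r}$ and
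$\|g_r\|_1=1$. Jensen's inequality for the convex function
$\Phi(t)=t\log^\alpha(e+t)$, with the weights $r2^{-r-1}$, gives
\[
\int\Phi(f)\le\sum_{r}r2^{-r-1}\int\Phi(2g_r)
\le c\sum_{r}r2^{-r}(r^22^r)^\alpha<\infty
\]
for an absolute constant $c$. By \cite{JMZ}, no example exists for
$\alpha=1$.
\end{remark}

\section{Proof of Theorem \ref{thm:haar}}

\begin{proof}
We use the partitions $\cP_{n,m}$ of Appendix~\ref{app}. By
Proposition~\ref{prop:haar}, for $n,m\ge2$ and every $z$,
\begin{equation}\label{eq:four}
\begin{gathered}
S_{n,m}f(z)=\E_{p,q}f(z)\quad\text{for some}\\
p\in\{\ell(n),\ell(n)+1\},\qquad q\in\{\ell(m),\ell(m)+1\}.
\end{gathered}
\end{equation}
In particular, $S_{n,m}f\ge0$ when $f\ge0$.

\emph{Sufficiency.} If $C,D$ satisfy \eqref{cond:dst}, then so do
$C'=(C\cup(C+1))\setminus\{0\}$ and $D'=D+1$. Let $f$ be the function
constructed in Section~\ref{sec:diff} for $C',D'$. By \eqref{eq:four}, we
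have $S_{n,m}f\to f$ almost everywhere along $\cN$. The rectangle
$\Delta_{p,q}(z)$ in \eqref{eq:four} contains
$\Delta_{\ell(n)+1,\ell(m)+1}(z)$ and has at most four times its area.
Since $f\ge0$, it follows that
\[
S_{n,m}f\ge\tfrac14\,\E_{\ell(n)+1,\ell(m)+1}f.
\]
Along $\cM$, the upper limit of the right-hand side is infinite almost
everywhere.

\emph{Necessity.} Suppose that $\dist(d,C)<L$ for some $L\in\N$ and all
$d\in D$. Suppose also that $f\ge0$ is integrable and that $S_{n,m}f\to f$
almost everywhere along $\cN$. We show that the set $Z$ on which
$\limsup S_{n,m}f=\infty$ along $\cM$ has measure zero.

For $t\in\N$, let $\cQ_t$ consist of the rectangles $Q$ that satisfy
$\int_Qf>t|Q|$ and belong to $\cP_{n,m}$ for some $n,m\in\cN$ with
$n,m\ge t$. Let $U_t$ be their union. The sets $U_t$ decrease, and on their
intersection $\limsup S_{n,m}f=\infty$ along $\cN$. Hence $|U_t|\to0$.

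Fix $z\in Z$ and $t\in\N$. Choose $n,m\in\cM$ with $S_{n,m}f(z)>4^Lt$ and
$\ell(n),\ell(m)\ge t+L$. Then choose $n',m'\in\cN$ with
\[
|\ell(n)-\ell(n')|<L,\qquad |\ell(m)-\ell(m')|<L.
\]
Note that $n',m'\ge t$. Let $R$ be the rectangle of $\cP_{n,m}$ that
contains $z$, and let $Q_1,\dots,Q_s$ be the rectangles of $\cP_{n',m'}$
that meet $R$. Corresponding sides of $R$ and $Q_j$ are intersecting dyadic
intervals whose lengths differ by a factor of at most $2^L$. Therefore
$Q_j\subset\widehat R$ and $R\subset\widehat{Q_j}$. The $Q_j$ are disjoint
and cover $R$, and $f\ge0$, so
\[
\sum_{j}\int_{Q_j}f\ \ge\ \int_Rf\ >\ 4^Lt|R|\ =\ t|\widehat R|
\ \ge\ t\sum_j|Q_j|.
\]
Thus some $Q_j$ belongs to $\cQ_t$, and $z\in\widehat{Q_j}$. We have shown
that $Z\subset\bigcup_{Q\in\cQ_t}\widehat Q$ for every $t$. By
Lemma~\ref{lem:enlarge}, $|Z|\le4^L|U_t|\to0$.
\end{proof}

\appendix
\section{The Haar system and its partial sums}\label{app}

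Put $h_1=1$. For $n=2^k+i$ with $1\le i\le2^k$, let
$J_n=[(i-1)2^{-k},i2^{-k})$. The function $h_n$ equals $2^{k/2}$ on the
left half of $J_n$, equals $-2^{k/2}$ on the right half, and vanishes
elsewhere. Other conventions at the dyadic rationals change the sums
$S_{n,m}f$ only on a null set.

Let $\cP_1=\{[0,1)\}$, and obtain $\cP_n$ from $\cP_{n-1}$ by bisecting
$J_n$. For $n\ge2$, the partition $\cP_n$ consists of $n$ dyadic intervals,
each of length $2^{-\ell(n)}$ or $2^{-\ell(n)-1}$. When $n=2^p$, all of
them have length $2^{-p}$. Write
\[
\cP_{n,m}=\{I\times J\colon I\in\cP_n,\ J\in\cP_m\}.
\]
The following fact is classical; see \cite[Chapter 3]{KS}.

\begin{proposition}\label{prop:haar}
Let $f\in L^1([0,1)^2)$. On each rectangle $R\in\cP_{n,m}$, the sum
$S_{n,m}f$ equals the mean of $f$ over $R$.
\end{proposition}

\begin{proof}
The $nm$ orthonormal functions $H_{i,j}$ with $i\le n$ and $j\le m$ are
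constant on each of the $nm$ rectangles of $\cP_{n,m}$. So they form a
basis of the space of all functions with this property. Let $\bar f$ be
obtained by replacing $f$ with its mean on each rectangle. Then $f$ and
$\bar f$ have the same coefficients with respect to these $H_{i,j}$, and
hence $S_{n,m}f=S_{n,m}\bar f=\bar f$.
\end{proof}

\end{document}
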